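\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\def\gaga{\gamma\gamma}
\def\bb{b\overline{b}}
\def\GB{\Gamma(h\to\gaga)\,{\rm Br}(h\to\bb)}

\title{Higgs-boson production at an X-ray Photon Collider\\
with an improved choice of the laser wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistical error on $\GB$ is studied for the XFEL Compton Collider (XCC) at $M_h=125$~GeV.
A closed formula for the Higgs rate is derived, with trident losses, photon absorption, diffraction and non-linear corrections.
For the 1~keV design it gives 83\,000 Higgs bosons per year with no fitted parameter, against 80\,000 in the published simulation.
At equal pulse energy and beam power it predicts 1.7 times this rate for 500~eV laser photons, and 1.9 times for 250~eV.
The backgrounds are rescaled with the particle fluxes, and events with one $b$-tag are added.
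The forecast error at 500~eV is then smaller than that of the most recent XCC analysis, whatever the purity of its final sample.
An error of 0.18\% becomes 0.14\%, below the 0.168\% counting limit of that analysis.
\end{abstract}

\section{Introduction}

The rate of $\gaga\to h\to\bb$ measures the loop-induced coupling of the Higgs boson to photons, and so probes charged particles too heavy to be produced.
Nie\.zurawski, \.Zarnecki and Krawczyk \cite{NZK} obtained a statistical error of 1.8\% on $\GB$ for $M_h=120$~GeV and one year at TESLA.
A later study found 2.1\% \cite{MR}.

The XCC design \cite{XCC} improves on this by about an order of magnitude, using ten years of running, small round beams and a 1~keV free-electron laser.
The most advanced analysis known to us is that of Qureshi, Barklow and Schwartzman \cite{QBS}.
Out of $1.1\times10^6$ Higgs bosons they preselect $S_0=353\,392$ events $h\to\bb$, which are passed to a neural-network classifier.
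No classifier acting on this sample can give an error below
\begin{equation}
\delta_0=S_0^{-1/2}=0.168\% . \label{floor}
\end{equation}

Here we show that 1~keV is not the best laser-photon energy, and we forecast the precision at a lower one.
The closest earlier work is that of Ginzburg and Kotkin \cite{GK}, who solved the balance between photon production and absorption for Compton parameters $x\le100$.
They also noted that trident losses become large for $x>300$.
The choice of wavelength for a 10~TeV collider is studied in \cite{Bulanov}.
The kinematics and the role of diffraction are known from \cite{GKST,Telnov}, and the joint use of single and double tags from $e^+e^-$ experiments \cite{LEP}.
The new elements are the closed formula for the resonance rate, its comparison with the XCC simulation, and the resulting operating point and precision.

No simulation was performed for this paper.
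All numbers are quoted from the literature or evaluated from the formulae below.

\section{Photon--photon luminosity at the resonance}

Let $E$ be the electron energy, $\omega_0$ the laser-photon energy and $x=4E\omega_0/m_e^2$.
A photon emitted at an angle $\theta$ carries the energy fraction
\[
y=\frac{x}{x+1+v},\qquad v=(\gamma\theta)^2,\qquad \gamma=E/m_e .
\]
We write $r=1/(1+v)$.
As in \cite{XCC}, a fraction $p=0.95$ of the electrons has the same helicity as the laser photons.
We call these the majority electrons.

The polarized Compton formulae (Eqs.~(8) and (10a) of \cite{GK}) give, for a majority electron and a final photon of the same helicity,
\begin{equation}
\frac{d\sigma}{d\ln y}=4\pi r_e^2\,g(v)\left[1-\frac{y(1+y)}{x}\right],
\qquad g(v)=r(1-r). \label{spec}
\end{equation}
Near the edge of the spectrum the other photon helicity is suppressed by $1/x^2$.
Minority electrons give photons of the opposite helicity, with $g$ replaced by $r^2$ near the edge.
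Their contribution to the $J_z=0$ luminosity is of order $(1-p)^2$ and is dropped.

Three processes remove particles from the beam: Compton scattering, the trident process $e\gamma_0\to ee^+e^-$, and absorption $\gamma\gamma_0\to e^+e^-$.
We denote their cross sections, in units of $r_e^2$, by $a$, $b$ and $c$.
The large-$x$ forms of the expressions in \cite{GK} are
\begin{align}
a&=\frac{2\pi}{x}\left[\Big(2-\frac2x\Big)\ln(x+1)-2+\frac9x\right], &
a_-&=\frac{2\pi}{x}\left[3-\frac{6\ln x-7}{x}\right],\nonumber\\
c&=\frac{8\pi}{\mu}\left[1+\frac{2(\ln\mu-2)}{\mu}\right], &
c_-&=\frac{8\pi}{\mu}\left[\ln\mu-2+\frac{2\ln\mu}{\mu}\right],\label{abc}\\
b&=\alpha\left[\frac{28}{9}\ln x-\frac{218}{27}\right].\nonumber
\end{align}
The subscript refers to the minority helicity.
The variable $\mu=2M_h\omega_0/m_e^2$ is the value of $xy$ for a photon of energy $M_h/2$.

Let $\tau$ be the number of laser photons per area $r_e^2$ crossed by an electron.
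The electron reaches the depth $\tau'$ with its full energy with probability $e^{-(a+b)\tau'}$.
A photon made there escapes with probability $e^{-c(\tau-\tau')}$.
The number of escaping photons per electron is therefore $dn/d\ln y\simeq4\pi T g(v)$, where
\begin{equation}
T=\int_0^\tau d\tau'\,e^{-(a+b)\tau'-c(\tau-\tau')}
 =\frac{e^{-c\tau}-e^{-(a+b)\tau}}{a+b-c}. \label{T}
\end{equation}
For $b=0$ this is the solution of \cite{GK}.

Put $y_m=x/(x+1)$ and $u=(x+1)\ln(y_m/y)$, so that $v=u+u^2/(2x)+\dots$
The $\gaga$ invariant mass $W$ fixes $s=u_1+u_2$ through
\begin{equation}
W=2Ey_m\,e^{-s/(2x+2)}. \label{W}
\end{equation}
At leading order in $1/x$ the luminosity spectrum is thus a convolution.
Partial fractions give
\begin{equation}
C(s)=\int_0^s g(u)\,g(s-u)\,du
=\frac{2(s^2+2s+2)}{(s+2)^3}\ln(1+s)-\frac{2s}{(s+2)^2}. \label{C}
\end{equation}
This function has a flat maximum, $C=0.2008$, at $s\simeq8.7$.
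For each $\omega_0$ we choose $E$ so that the maximum lies at $W=M_h$.

The resonant cross section for $J_z=0$ is $16\pi^2(\Gamma_{\gaga}/M_h)\,\delta(W^2-M_h^2)$.
Since $d\ln(y_1y_2)=2\,d\ln W$, the number of Higgs bosons is
\begin{equation}
N_h=\frac{8\pi^2\Gamma_{\gaga}}{M_h^3}\;
2L_{\rm geom}\,H(\beta^*/\sigma_z)\;\frac{(4\pi pT)^2}{x}\;C(s)\,K . \label{N}
\end{equation}
The first factor is 146.4~fb for $\Gamma_{\gaga}=9.3$~keV.
$L_{\rm geom}$ is the integrated geometric $e^-e^-$ luminosity, $\beta^*$ the beta function at the collision point and $\sigma_z$ the bunch length.
The hourglass function is
\[
H(q)=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}\frac{e^{-w^2}dw}{1+w^2/q^2}
=\sqrt\pi\,q\,e^{q^2}{\rm erfc}\,q .
\]
The factor $K$ collects the corrections calculated in the next section.

\section{Details of the calculation\\ and first results for $\omega_0=1$ keV}

We take the parameters of \cite{XCC}.
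The electron bunches have $\beta^*=30\,\mu$m, $\sigma_z=20\,\mu$m and a transverse size $\sigma^*=5.4$~nm.
They give $L_{\rm geom}=2070$~fb$^{-1}$ per year of $10^7$~s, and $H(1.5)=0.855$.
Conversion takes place at a distance $d=60\,\mu$m, where the bunch has the transverse size $\sigma_e=12.1$~nm.
The laser pulse has an energy of 0.7~J, the length $\sigma_z$ and a waist $\sigma_L=21.2$~nm.
All sizes are taken as r.m.s.\ values of Gaussian profiles.
The Rayleigh length is $Z=4\pi\sigma_L^2/\lambda=4.555\,\mu$m.

At a distance $z$ from the focus the squared laser width is $\sigma_L^2(1+z^2/Z^2)$.
For a pulse of $N_L$ photons, the overlap of the two Gaussian bunches gives the mean thickness
\begin{equation}
\tau=\frac{N_Lr_e^2}{2\pi}\int\frac{dz}{\sqrt\pi\,\sigma_z}\,
\frac{e^{-z^2/\sigma_z^2}}{\sigma_L^2(1+z^2/Z^2)+\sigma_e^2}
=\frac{N_Lr_e^2\,H(q\sqrt{1+\epsilon}\,)}{2\pi\sigma_L^2(1+\epsilon)}, \label{tau}
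\end{equation}
where $q=Z/\sigma_z$ and $\epsilon=\sigma_e^2/\sigma_L^2$.
We use this mean value in Eq.~(\ref{T}).

Three corrections enter $K$.
Each is evaluated to first order at $s=8.7$.
\begin{enumerate}
\item \emph{Finite $x$.}
The bracket in Eq.~(\ref{spec}) gives $-4/x$ for the two beams, and the Jacobian $1/(x+1)$ gives $-1/x$.
The difference between $v$ and $u$ gives
\[
\frac1{xC}\int_0^su^2g'(u)\,g(s-u)\,du\simeq-\frac{2.9}{x}.
\]

\item \emph{Photon angles.}
The overlap of the two photon beams is multiplied by
$\exp[-d^2|\vec\theta_1-\vec\theta_2|^2/(4\sigma^{*2})]$.
Its azimuthal average is $1-s\,d^2/(2\gamma\sigma^*)^2=0.982$.

\item \emph{Non-linear Compton scattering.}
Let $\xi^2=2n_Lr_e^2\lambda/\alpha$, with $n_L$ the local density of laser photons.
Near the edge at large $x$, the $n$-th harmonic of \cite{IKS} reduces to
\[
\frac{d\sigma_n}{d\ln y}=2\pi r_e^2\,r\left[J_{n-1}^2+J_{n+1}^2-2J_n^2
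+(1-2r_n)(J_{n-1}^2-J_{n+1}^2)\right].
\]
Here $r=y/[x(1-y)]$ as before, and $r_n=r(1+\xi^2)/n\le1$.
The Bessel functions have the argument $2n\xi\sqrt{r_n(1-r_n)/(1+\xi^2)}$.
To order $\xi^2$ the first harmonic changes $g$ by $-\xi^2r^2[1+(1-r)(3-2r)]$ for $r<1$.
The second adds $2\xi^2r^2(1-r/2)^2$ for $r<2$.
The convolution of their sum with $g$ is $(-0.099+0.015)\,\xi^2$, the two terms coming from $r<1$ and $1<r<2$.
Multiplying by $2/C$ gives the relative change $-0.83\,\xi^2$.
\end{enumerate}
Altogether
\begin{equation}
K=0.982\,(1-8/x)\,(1-0.83\,\overline{\xi^2}). \label{K}
\end{equation}
The mean $\overline{\xi^2}$ is weighted with the laser density, so it is a ratio of the bunch averages of $\int n_L^2dz$ and $\int n_Ldz$.
In terms of the peak value $\xi_0^2$,
\[
\frac{\overline{\xi^2}}{\xi_0^2}=\sqrt{\frac23}
\int\frac{e^{-4q^2w^2/3}\,dw}{(1+w^2)(1+2\epsilon+w^2)}
\bigg/\int\frac{e^{-q^2w^2}\,dw}{1+\epsilon+w^2}.
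\]
The beam-energy spread of 0.1\% smears $s$ by $\sqrt2\times10^{-3}x\le1.4$.
This lowers $C$ by less than 1\% and is neglected.

Equation~(\ref{N}) omits photons from electrons which have already made a trident pair.
A pair of squared mass $\nu m_e^2$ takes the energy fraction $\nu/x$, so the electron remains useful only if $4<\nu<s$.
In the leading logarithm of the equivalent-photon approximation, $\nu$ is distributed as $\sigma_{\gaga\to ee}\,d\nu/\nu$.
The integral of this distribution is $14\pi r_e^2/9$, and $\sigma_{\gaga\to ee}\le2.14\,r_e^2$.
The useful fraction is therefore at most $2.14\ln(8.7/4)/(14\pi/9)\simeq1/3$.
Since $a+b>c$, the mean production depth of the escaping photons is below $\tau/2$.
For the two beams together these electrons thus raise $N_h$ by a fraction of at most about $b\tau/3$.

The first column of Table~\ref{tab:rate} gives the results for 1~keV.
They can be compared with the following values from the CAIN simulation in \cite{XCC}.
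\begin{itemize}
\item The Compton (helicity-averaged), trident and absorption lengths are in the ratio $34:26:94$. The published ratio is $34:25:95$.
\item The first-generation conversion efficiency is $paT+(1-p)a_-T_-=0.176$, where $T_-$ is Eq.~(\ref{T}) with $a_-$ and $c_-$. The published value is 18\%.
\item The best beam energy is 62.85~GeV. The design value is 62.8~GeV.
\item The rate is 83\,000 per year, or up to 92\,000 with the degraded electrons. The published rate is 80\,000.
\item For reversed laser helicity, $C$ is replaced by the self-convolution of $r^2$. Its maximum after smearing with the energy spread is about 0.135, and $T_-=2.20$. This gives about 50\,000 per year, against the published 40\,000.
\end{itemize}
The last comparison is the least good.
It concerns a mode with a much narrower peak, which we do not use.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
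$\omega_0$ [eV] & 1000 & 500 & 250\\
\hline
$E$ [GeV] & 62.85 & 63.19 & 63.88\\
$x$ & 963 & 484 & 245\\
$\sigma_L$ [nm] & 21.2 & 30.0 & 42.4\\
$\tau$ & 3.279 & 3.558 & 3.721\\
$a$ & 0.0766 & 0.1345 & 0.2312\\
$b$ & 0.0970 & 0.0814 & 0.0659\\
$c$ & 0.0265 & 0.0534 & 0.1080\\
$T$ & 2.385 & 2.234 & 1.788\\
$\xi_0^2$ & 0.083 & 0.167 & 0.333\\
$\overline{\xi^2}$ & 0.033 & 0.072 & 0.153\\
$K$ & 0.947 & 0.908 & 0.829\\
\hline
$N_h$ per $10^7$ s & 83\,000 & 139\,000 & 160\,000\\
gain $G$ & 1 & 1.66 & 1.89\\
\hline
\end{tabular}
\caption{Higgs rate from Eq.~(\ref{N}) at fixed pulse energy, pulse length, Rayleigh length and beam power.
The gain $G$ is the ratio of the values of $N_h(1+b\tau/3)$, which is the less favourable treatment of the degraded electrons.}
\label{tab:rate}
\end{table}

\section{Final results for $\omega_0=250$--$500$ eV}

We now increase the wavelength while keeping the pulse energy, the pulse length and $Z$ fixed.
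Both $N_L$ and $\sigma_L^2$ then grow like $\lambda$, so the photon density on the axis does not change.
The thickness even rises slightly, because the wider focus covers the electron bunch better.
The beam energy rises by less than 2\%, which leaves $L_{\rm geom}$ unchanged at fixed beam power.

By Eq.~(\ref{spec}), the height of the Compton peak does not depend on $x$, while its width is proportional to $1/x$.
The rate therefore grows like $T^2/x$ until the losses in $T$ take over.
At 1~keV this point has not been reached.
Table~\ref{tab:rate} shows that the rate is multiplied by
\begin{equation}
G=1.66\ \ (500\ {\rm eV}),\qquad G=1.89\ \ (250\ {\rm eV}). \label{G}
\end{equation}
The geometric luminosity, the hourglass factor and $C(s)$ cancel in this ratio.

The remaining dependence on the thickness is weak at 500~eV.
A relative variance of 0.1 in $\tau$ over the bunch lowers $G$ by 2\%, since $\tau^2T''/T=-0.50$ at 1~keV and $-0.67$ at 500~eV.
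If both thicknesses were 30\% larger than Eq.~(\ref{tau}) gives, $G$ would fall by 8\%.
We therefore assign it an uncertainty of about 10\%.

The backgrounds also grow.
After preselection, Table~2 of \cite{QBS} lists 14\,086 events from $\gaga$ collisions, 67\,792 from $e\gamma$ and 595\,378 from $e^+e^-$.
Relative to $S_0$ these are
\begin{equation}
0.040,\qquad 0.192,\qquad 1.685 . \label{pre}
\end{equation}
We scale each of them with the product of the two incoming fluxes.
From 1~keV to 500~eV the fluxes change as follows.
\begin{enumerate}
\item At fixed $y$ the product $xg$ decreases when $x$ is lowered.
The flux of hard photons therefore grows at most like $T/x$.
This is a factor of 1.86, or 1.77 for the minority helicity.
\item Hard positrons come from absorbed photons.
Their number scales like $D/x$, with $D=T|_{c=0}-T$.
The quantity $D$ changes from 0.115 to 0.249, or from 0.53 to 0.94 for the minority helicity.
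The factors are 4.3 and 3.5.
\item The flux of hard electrons scales like $e^{-a\tau}$.
The factors are 0.80 and 0.93.
\end{enumerate}
Taking the larger factor in each case, we multiply the three backgrounds by
\begin{equation}
R_{\gaga}=3.5,\qquad R_{e\gamma}=1.75,\qquad R_{ee}=4.0 . \label{R}
\end{equation}
At 250~eV the positron factor is about 16.
We therefore choose 500~eV for the $\bb$ measurement.

The preselection of \cite{QBS} requires two $b$-tags.
The tagging probabilities per jet are $\varepsilon_b=0.85$, $\varepsilon_c=0.05$ and $\varepsilon_l=0.01$.
We keep the events with exactly one tag as a second, independent sample.
For a process with flavour weights $w_f$, the ratio of single-tagged to double-tagged events is
\[
\eta=\frac{\sum_f 2w_f\,\varepsilon_f(1-\varepsilon_f)}{\sum_f w_f\,\varepsilon_f^2}.
\]
For the signal $\eta=0.353$.
For the $\gaga$ and $e\gamma$ backgrounds we take the weights $w_b:w_c:w_l=1:16:18$ given by the fourth powers of the quark charges, so that $\eta=2.8$.
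For $e^+e^-$ annihilation we take $1:1.5:3.5$, which overstates the non-$b$ share at 100--125~GeV and gives $\eta=0.64$.
Other Higgs decays are allowed for by a further background equal to 10\% of the single-tag signal.

The forecast rests on three assumptions.
\begin{enumerate}
\item The background luminosities follow Eq.~(\ref{R}).
Changes in the beam--beam deflection of charged particles are not calculated.
\item The selection efficiencies stay those of \cite{QBS}.
That study finds 1.1 overlaying events per crossing, with negligible effect.
Scaling all of them with the squared conversion efficiency would give about 3.
\item The classifier increases none of the ratios (\ref{pre}), and the values of $\eta$ above still apply after it.
\end{enumerate}

We have not used the final yields of \cite{QBS}, and treat every possible outcome of the classifier instead.
Suppose that at 1~keV it keeps $S\le S_0$ signal events and $\rho S$ background events.
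Then $0\le\rho\le1.92$, and the error is $\delta=\sqrt{(1+\rho)/S}$, as in \cite{NZK}.

At 500~eV the double-tag sample has $GS$ signal events and at most $4\rho S$ background events.
The single-tag sample has $0.353\,GS$ signal events.
Its three backgrounds carry the factors $R\eta=9.8$, 4.9 and 2.6.
Their sum is largest when $\rho$ is shared among them in this order, up to the limits (\ref{pre}).
It is therefore at most $\Phi S$, with
\[
\Phi(\rho)=\min\{\,9.8\rho,\ \ 4.9\rho+0.20,\ \ 2.6\rho+0.73\,\}.
\]
Adding the inverse variances of the two samples, we find for the new error $\delta'$
\begin{equation}
\left(\frac{\delta}{\delta'}\right)^2\ge(1+\rho)\left[
\frac{G}{1+4\rho/G}+\frac{0.353\,G}{1.1+\Phi(\rho)/(0.353\,G)}\right]. \label{main}
\end{equation}

Take $G=1.66$.
On each linear piece of $\Phi$, both terms have the form $(1+\rho)/(A+B\rho)$ with $B>A>0$.
The right-hand side therefore decreases with $\rho$.
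It equals 2.19 at $\rho=0$ and 1.02 at $\rho=1.92$, so $\delta'<\delta$ over the whole range.
For a given $\delta$ we also have $\rho=\delta^2S-1\le\delta^2/\delta_0^2-1$.
The case $S=S_0$, shown in Table~\ref{tab:err}, is thus the least favourable one.

\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
\hline
$\rho$ & 0 & 0.05 & 0.15 & 0.3 & 0.5 & 1 & 1.92\\
\hline
1 keV, two tags & 0.168 & 0.172 & 0.180 & 0.192 & 0.206 & 0.238 & 0.287\\
500 eV, two tags & 0.131 & 0.138 & 0.152 & 0.171 & 0.194 & 0.241 & 0.310\\
500 eV, both samples & 0.114 & 0.125 & 0.140 & 0.159 & 0.179 & 0.222 & 0.285\\
\hline
\end{tabular}
\caption{Statistical error on $\GB$, in per cent, for the running time of \cite{QBS}.
A perfect classifier has $\rho=0$, and no classifier at all corresponds to $\rho=1.92$.}
\label{tab:err}
\end{table}

For example, a classifier which gives $\delta=0.18\%$ at 1~keV leads to
\[
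\frac{\Delta[\GB]}{\GB}=0.14\% .
\]
The change of wavelength alone gives 0.15\%.
With both samples and $G$ reduced to 1.5 the result is also 0.15\%.
The forecast lies below the limit (\ref{floor}) whenever $\delta<0.198\%$.
For $\rho$ above 1 the gain is small and comes only from the single-tag sample.

\section{Conclusions}

We derived a closed formula for Higgs production at an X-ray photon collider.
It reproduces the published conversion efficiency and beam energy of the XCC, and its nominal Higgs rate to 4--15\%.
It predicts that halving the laser-photon energy gives about 1.7 times as many Higgs bosons for the same pulse energy and beam power.
The sample of $1.1\times10^6$ would grow to $1.8\times10^6$.

Under the three assumptions of Section~4, the statistical error on $\GB$ obeys Eq.~(\ref{main}).
For a residual background of 0--30\% of the signal it falls from 0.17--0.19\% to 0.11--0.16\%.
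All of the latter range is out of reach of any classifier acting on the sample of \cite{QBS}.

These values are an analytic forecast of the statistical error.
Uncertainties in the luminosity spectrum, the tagging efficiency and the background normalization are not included.
The least certain input is the $e^+e^-$ luminosity, which should be checked in a beam--beam simulation.
We have also assumed that a 0.7~J pulse can be focused at 500~eV.
The required spot is wider by $\sqrt2$, but so is the focusing cone, and the mirror-damage study of \cite{XCC} favours higher photon energies.
The optics would have to be redesigned for the new wavelength.

\end{document}
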